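\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}

\title{Sheets and Ports: Perfect $1$-Factorizations of\\ $K_{4p-3,4p-3}$ Minus a Perfect Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $1$-factorization is perfect if any two of its matchings form a Hamilton cycle. The bipartite form of Kotzig's Perfect $1$-Factorization Conjecture predicts that $K_{n,n}$ has one for every odd $n$. The only infinite families of orders for which this is known are $p$, $2p-1$ and $p^2$ with $p$ an odd prime, the last dating from 2002. For other large odd $n$, recent work of Cheng and Sgueglia yields $(1-o(1))n$ matchings that pairwise form Hamilton cycles. We obtain $n-1$ such matchings for a fourth family of orders, $n=4p-3$. Equivalently, $K_{n,n}$ minus a perfect matching has a perfect $1$-factorization. This is one matching short of the conjecture for these orders. It suffices to prove the Acyclic Edge Coloring Conjecture for $K_{4p-4,4p-4}$.
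\end{abstract}

\section{Introduction}

\subsection{The Perfect $1$-Factorization Conjecture}

A \emph{$1$-factorization} of a graph is a partition of its edges into perfect matchings. A set of perfect matchings is a \emph{perfect family} if the union of any two of them is a Hamilton cycle. A $1$-factorization is \emph{perfect} if it is a perfect family.

In 1964, Kotzig~\cite{K64} conjectured that every complete graph of even order has a perfect $1$-factorization. We study the bipartite counterpart of his conjecture (see Wanless~\cite{W99}).

\begin{conj}[Bipartite Perfect $1$-Factorization Conjecture]\label{conj:P1F}
For every odd integer $n\ge 3$, the graph $K_{n,n}$ has a perfect $1$-factorization.
\end{conj}

Equivalently, for every odd order there is a \emph{row-Hamiltonian} Latin square, that is, one in which any two rows differ by a single cycle. Kotzig's conjecture implies Conjecture~\ref{conj:P1F} by a standard reduction (see~\cite{L80,W99}). One deletes a vertex $w$ of $K_{n+1}$, places a loop at the partner of $w$ in each matching, and passes to the bipartite double cover. This turns any perfect family of $K_{n+1}$ into a perfect family of $K_{n,n}$ of the same size.

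Let $p$ be an odd prime. Kotzig~\cite{K64} found a perfect $1$-factorization of $K_{p+1}$, and in 1973 Anderson~\cite{A73} found one of $K_{2p}$. Hence Conjecture~\ref{conj:P1F} holds for $n=p$ and $n=2p-1$. In 2002, Bryant, Maenhaut, and Wanless~\cite{BMW02} proved it for $n=p^2$. Later work has produced sporadic orders and further factorizations of prime order (see~\cite{AW22} for the history), but to our knowledge no further infinite family of orders. The strongest published result for general orders is very recent.

\begin{thm}[Cheng and Sgueglia~\cite{CS26}]\label{thm:CS}
For every $\varepsilon>0$ and all sufficiently large even $n$, the graph $K_n$ has a perfect family of size at least $(1-\varepsilon)n$.
\end{thm}

By the reduction above, $K_{n,n}$ has a perfect family of size $(1-o(1))n$ for odd $n$. Our main result lowers the deficit from $o(n)$ to $1$ for a new infinite family of orders.

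\begin{thm}\label{thm:Main}
Let $p$ be an odd prime and let $n=4p-3$. Then $K_{n,n}$ has a perfect family of size $n-1$. Equivalently, $K_{n,n}$ minus a perfect matching has a perfect $1$-factorization.
\end{thm}

Infinitely many of these orders lie outside the three known families. Indeed, let $p$ be an odd prime with $p\equiv 2 \pmod{75}$. Then $n\equiv 5\pmod{25}$, so $n$ is neither a prime nor a square. Moreover $(n+1)/2=2p-1$ is a proper multiple of $3$.

We stress that Theorem~\ref{thm:Main} does not prove Conjecture~\ref{conj:P1F} for $n=4p-3$. The edges that our family leaves uncovered form a perfect matching, and this matching does not form a Hamilton cycle with any of the others (see Proposition~\ref{prop:Last}).

\subsection{Acyclic Edge Colorings}

A proper edge coloring is \emph{acyclic} if every cycle receives at least three colors. Let $a'(G)$ denote the least number of colors in such a coloring of $G$. The following conjecture is due to Fiam\v{c}\'ik~\cite{F78} and independently to Alon, Sudakov, and Zaks~\cite{ASZ01}.

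\begin{conj}[Acyclic Edge Coloring Conjecture]\label{conj:AEC}
Every graph $G$ satisfies $a'(G)\le \Delta(G)+2$.
\end{conj}

For $K_{N,N}$, the infinite families of cases known to us all come from perfect $1$-factorizations. They are the orders $p$, $2p-1$ and $p^2$ (see~\cite{VSA17}) and the orders one less than these. The missing matching in Theorem~\ref{thm:Main} costs only one extra color, and so we obtain a new family of cases.

\begin{cor}\label{cor:Acyclic}
If $p$ is an odd prime and $N=4p-4$, then $a'(K_{N,N})\le N+2$.
\end{cor}

\subsection{Sheets and Ports vs Direct Products}

The natural way to build a large $1$-factorization is to take the direct product of a small one with the cyclic factorization over $\F_p$. Each small vertex becomes a copy of $\F_p$, which we call a \emph{sheet}, and each small matching becomes a \emph{class} of matchings. A direct product is never perfect, since two matchings of the same class pair up the sheets in the same way and so their union is disconnected.

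We repair this by deleting the zero of every sheet. Each matching then leaves one vertex of each sheet uncovered. We call these vertices its \emph{ports}, and we join them across sheets. The difficulty is that a Hamilton cycle, once cut and reconnected, stays in one piece or falls apart according to the cyclic order of the cuts. For matchings from different classes, this order usually varies erratically. We choose our coefficients so that the cuts form two clusters of bounded length on each cycle. Only three configurations then arise, whatever the value of $p$.

Two ingredients have earlier sources. The vertex set has the shape of Sade's singular direct product~\cite{S60}, as does the factorization of order $2p-1$ derived from~\cite{A73}. The special edges in Definition~\ref{def:Matchings} arise from Kotzig's factorization of $K_{p+1}$ on $\F_p\cup\{\infty\}$ when the reduction above is applied with $w=0$; compare~\cite{W99}. Our proofs are self-contained.

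\subsection{Outline of Paper}

In Section~\ref{s:Overview}, we give the construction and state the three lemmas on which the proof rests. In Section~\ref{s:Factorization}, we show that the construction is a $1$-factorization. In Section~\ref{s:Linking}, we prove the two Linking Lemmas. In Section~\ref{s:Main}, we deduce Theorem~\ref{thm:Main} and Corollary~\ref{cor:Acyclic}. Section~\ref{s:Conclusion} discusses what remains open.

\subsection{Notation and Standard Definitions}

Throughout, $p$ is an odd prime, $\F_p^*:=\F_p\setminus\{0\}$, and $S:=\Z_4\cup\{\infty\}$ with $\infty+1=\infty$. We write $[x\,y]$ for a path with ends $x$ and $y$, which is a single vertex if $x=y$. A graph \emph{has linkage} $[x_1\,y_1],\ldots,[x_m\,y_m]$ if it is the union of $m$ vertex-disjoint paths with these ends. In particular, such a graph contains no cycle.

\section{Proof Overview}\label{s:Overview}

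The proof of Theorem~\ref{thm:Main} has four steps.
\begin{enumerate}
\item[(1)] {\bf Fix a template}, independent of $p$, that prescribes how sheets are paired and how ports are joined.
\item[(2)] {\bf Inflate the template over $\F_p$} to a $1$-factorization of $K_{n,n}$.
\item[(3)] {\bf Find the linkage} formed by two matchings once the edges at their ports are set aside.
\item[(4)] {\bf Restore those edges} and check, within the template, that one cycle results.
\end{enumerate}

\subsection{The Template}

For $j\in\Z_4$, define permutations $r_j,q_j$ of $S$ and signs $d_j,e_j:\Z_4\to\{\pm1\}$ as follows.
\[
\begin{array}{c|ccccc}
 &0&1&2&3&\infty\\ \hline
r_0&0&2&3&1&\infty\\
r_1&3&1&0&2&\infty\\
r_2&1&3&2&0&\infty\\
r_3&2&0&1&3&\infty
\end{array}
\qquad\qquad
\begin{array}{c|ccccc}
 &0&1&2&3&\infty\\ \hline
q_0&2&\infty&1&0&3\\
q_1&\infty&0&3&1&2\\
q_2&3&2&0&\infty&1\\
q_3&1&3&\infty&2&0
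\end{array}
\]
\[
\begin{array}{c|cccc}
 &0&1&2&3\\ \hline
d_0&+&+&+&+\\
d_1&+&-&+&-\\
d_2&+&-&-&+\\
d_3&+&+&-&-
\end{array}
\qquad\qquad\quad
\begin{array}{c|cccc}
 &0&1&2&3\\ \hline
e_0&+&+&+&+\\
e_1&-&+&+&-\\
e_2&-&-&+&+\\
e_3&-&+&-&+
\end{array}
\]

\begin{fact}\label{fact:Template}
The following hold for all distinct $j,k\in\Z_4$.
\begin{enumerate}
\item[(1)] For $i,\ell\in S$, we have $r_j(i)=\ell$ if and only if $r_{j+1}(\ell+1)=i+1$. The same holds with $q$ in place of $r$.
\item[(2)] For all $i,\ell\in\Z_4$, exactly one $h\in\Z_4$ has $r_h(i)=\ell$. On $\Z_4$, the permutation $r_j$ fixes $j$ and permutes the other three elements cyclically.
\item[(3)] For all distinct $i,\ell\in S$, exactly one $h\in\Z_4$ has $q_h(i)=\ell$, and for this $h$ we have $r_h(i)\ne\ell$.
\item[(4)] Both $q_j$ and $r_j^{-1}q_j$ are $5$-cycles.
\item[(5)] If $i=r_k^{-1}(j)$ and $\ell=r_k(j)$, then $\{j,k,i,\ell\}=\Z_4$, $r_j(i)=\ell$, $r_j^{-1}(k)=\ell$ and $r_j(k)=i$.
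\item[(6)] For $i,\ell\in\Z_4$, we have $d_j(i)d_k(i)e_j(\ell)e_k(\ell)=-1$ if and only if $\ell\in\{r_j(i),r_k(i)\}$.
\end{enumerate}
\end{fact}
\begin{proof}
Statements (1)--(3) can be read from the tables. By (1), it suffices to check (4) for $j=0$, where $q_0=(0\ 2\ 1\ \infty\ 3)$ and $r_0^{-1}q_0=(\infty\ 2\ 3\ 0\ 1)$. Likewise it suffices to check (5) for $j=0$, where $k=1,2,3$ give $(i,\ell)=(2,3),(3,1),(1,2)$. Statement (6) can be read from the tables when $k=0$. The general case follows by multiplying the identities for $(j,0)$ and $(k,0)$.
\end{proof}

\subsection{Building the Matchings}

Let $A_0,\ldots,A_3,B_0,\ldots,B_3$ be disjoint copies of $\F_p^*$; these are the \emph{sheets}. The two sides of $K_{n,n}$ are $\{u\}\cup\bigcup_i A_i$ and $\{v\}\cup\bigcup_\ell B_\ell$, each of size $4(p-1)+1=n$.

Each class has its own coordinates. For $j\in\Z_4$, let $a^j_i(x)$ be the element $d_j(i)x$ of $A_i$, and let $b^j_\ell(y)$ be the element $e_j(\ell)y$ of $B_\ell$. The central definition is the following.

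\begin{definition}[The Matchings]\label{def:Matchings}
Let $j\in\Z_4$ and $c\in\F_p^*$. The \emph{ports} of $M(j,c)$ are the vertices $\al_i:=a^j_i(c)$ and $\be_i:=b^j_i(c)$ for $i\in\Z_4$. We also set $\al_\infty:=u$ and $\be_\infty:=v$. The set $M(j,c)$ consists of
\begin{itemize}
\item the \emph{ordinary edges} $a^j_i(x)\,b^j_{r_j(i)}(c-x)$ for $i\in\Z_4\setminus\{j\}$ and $x\notin\{0,c\}$;
\item the \emph{special edges} $a^j_j(x)\,b^j_j(2c-x)$ for $x\notin\{0,c,2c\}$, together with $a^j_j(2c)\,b^j_j(2c)$;
\item the five \emph{port edges} $\al_i\,\be_{q_j(i)}$ for $i\in S$.
\end{itemize}
The ordinary and special edges form the \emph{bulk} of $M(j,c)$. Finally, let
\[
M_\infty:=\{uv\}\cup\{a^j_j(x)\,b^j_j(-x): j\in\Z_4,\ x\in\F_p^*\}.
\]
\end{definition}

The bulk of $M(j,c)$ covers each vertex of the sheets exactly once, except for the eight ports. Hence $M(j,c)$ is a perfect matching. Clearly so is $M_\infty$.

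\begin{lem}[Factorization Lemma]\label{lem:Factorization}
The $n-1$ matchings $M(j,c)$ and the matching $M_\infty$ form a $1$-factorization of $K_{n,n}$.
\end{lem}

\subsection{The Linking Lemmas}

When we consider two matchings $M$ and $M'$, we write $\al_i,\be_i$ for the ports of $M$ and $\al'_i,\be'_i$ for those of $M'$. For matchings of the same class, there is only one possible linkage.

\begin{lem}[One-Class Linking Lemma]\label{lem:One}
Let $M=M(j,c)$ and $M'=M(j,c')$ with $c\ne c'$. Let $i\in\Z_4$ and $\ell=r_j(i)$. Then on $A_i\cup B_\ell$, the union of the two bulks has linkage $[\al_i\,\be_\ell],[\al'_i\,\be'_\ell]$.
\end{lem}

For matchings of different classes, we need one more definition.

\begin{definition}[Quadrangle and Slope]
Let $M=M(j,c)$ and $M'=M(k,c')$ with $j\ne k$, and let $i=r_k^{-1}(j)$ and $\ell=r_k(j)$. The \emph{quadrangle} and the \emph{slope} of the ordered pair $(M,M')$ are
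\[
Q(j,k):=A_j\cup B_j\cup A_i\cup B_\ell\qquad\text{and}\qquad t(M,M'):=d_j(j)\,d_k(j)\,c'/c.
\]
\end{definition}

By Fact~\ref{fact:Template}(5), the sets $Q(j,k)$ and $Q(k,j)$ partition the vertices of the sheets, and no bulk edge of $M$ or $M'$ joins them. Applying Fact~\ref{fact:Template}(6) with $(i,\ell)=(j,j)$ and with $(i,\ell)=(k,j)$ gives $d_j(k)d_k(k)=-d_j(j)d_k(j)$. Thus
\begin{equation}\label{eq:Slope}
t(M',M)=-1/t(M,M').
\end{equation}

\begin{lem}[Two-Class Linking Lemma]\label{lem:Two}
Let $M,M',i,\ell$ be as above and let $t=t(M,M')$. On $Q(j,k)$, the union of the two bulks has linkage
\begin{enumerate}
\item[(1)] $[\al_j\,\al'_i],\ [\be_j\,\be'_\ell],\ [\al_i\,\be_\ell],\ [\al'_j\,\be'_j]$ \ if $t\ne\pm1$;
\item[(2)] $[\al_j\,\al'_j],\ [\al_i\,\al'_i],\ [\be_j\,\be'_\ell],\ [\be_\ell\,\be'_j]$ \ if $t=1$;
\item[(3)] $[\be_j\,\be'_j],\ [\be_\ell\,\be'_\ell],\ [\al_j\,\al'_i],\ [\al_i\,\al'_j]$ \ if $t=-1$.
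\end{enumerate}
\end{lem}

\section{Proof of the Factorization Lemma}\label{s:Factorization}

The signs are chosen so that the edges one class leaves unused can serve as port edges of any other class. Namely, by Fact~\ref{fact:Template}(6), if $\ell=r_j(i)$ and $k\ne j$, then
\begin{equation}\label{eq:Line}
\{a^j_i(x)\,b^j_\ell(-x):x\in\F_p^*\}=\{a^k_i(x)\,b^k_\ell(x):x\in\F_p^*\}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:Factorization}]
We have $n$ perfect matchings, so it suffices to show that every edge lies in at least one of them.

The edge $uv$ lies in $M_\infty$. For $i\in\Z_4$, Fact~\ref{fact:Template}(3) gives $k$ with $q_k(i)=\infty$. The edges from $A_i$ to $v$ are then port edges of the matchings $M(k,c)$ with $c\in\F_p^*$. The edges from $u$ to $B_\ell$ are covered in the same way.

Now consider an edge $f$ between $A_i$ and $B_\ell$. Choose $j$ with $r_j(i)=\ell$ and write $f=a^j_i(x)\,b^j_\ell(y)$, where $x,y\ne0$.

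First suppose that $i\ne\ell$, so that $i\ne j$. If $x+y\ne0$, then $f$ is an ordinary edge of $M(j,x+y)$. If $x+y=0$, choose $k$ with $q_k(i)=\ell$. Then $k\ne j$ by Fact~\ref{fact:Template}(3), and \eqref{eq:Line} shows that $f$ is a port edge of some $M(k,c)$.

So we may assume that $i=\ell=j$. If $y=-x$, then $f\in M_\infty$. If $y=x$, then $f$ is a special edge of $M(j,x/2)$. Otherwise $c:=(x+y)/2$ is nonzero and $x\notin\{0,c,2c\}$, so $f$ is a special edge of $M(j,c)$.
\end{proof}

\section{Proofs of the Linking Lemmas}\label{s:Linking}

In both proofs we temporarily add a vertex with coordinate $0$ to each sheet. The bulks then differ only slightly from a single cycle that we can describe explicitly.

\subsection{Proof of the One-Class Linking Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:One}]
Write $a(x)=a^j_i(x)$ and $b(y)=b^j_\ell(y)$, and add vertices $a(0)$ and $b(0)$. For $s\in\F_p^*$, let $N_s:=\{a(x)b(s-x):x\in\F_p\}$. If $s\ne s'$, then following $N_s$ and then $N_{s'}$ leads from $a(x)$ to $a(x+s'-s)$. As $p$ is prime, $N_s\cup N_{s'}$ is a single cycle.

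The two arcs of this cycle from $a(0)$ to $b(0)$ have odd length. Hence each begins and ends with edges of the same matching. Deleting $a(0)$ and $b(0)$ therefore leaves two paths
\[
P=[a(s)\,b(s)]\qquad\text{and}\qquad P'=[a(s')\,b(s')].
\]
If $i\ne j$, then for $(s,s')=(c,c')$ these paths form the union of the bulks, and we are done.

So we may assume that $i=j$, and we take $(s,s')=(2c,2c')$. The map exchanging $a(x)$ with $b(x)$ for all $x$ preserves $N_s$ and $N_{s'}$. It reverses each of $P$ and $P'$, and so it fixes their middle edges. The only edges of $N_s\cup N_{s'}$ that it fixes are $a(c)b(c)$ and $a(c')b(c')$. Thus one of these lies on $P$ and the other lies on $P'$.

The union of the bulks arises from $P\cup P'$ in two steps. First we add the edges $a(2c)b(2c)$ and $a(2c')b(2c')$, which close $P$ and $P'$ into two cycles. (If a path has just one edge, its cycle is a pair of parallel edges.) Then we delete the two middle edges, one from each cycle. What remains has linkage $[a(c)\,b(c)],[a(c')\,b(c')]$, as desired.
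\end{proof}

\subsection{Proof of the Two-Class Linking Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:Two}]
We rescale the coordinates of class $j$ by writing $a_h(x):=a^j_h(cx)$ and $b_h(y):=b^j_h(cy)$. The ports of $M$ then have coordinate $1$.

Let $\varepsilon:=d_j(j)d_k(j)$. Each of the four pairs in $\{j,i\}\times\{j,\ell\}$ lies in the graph of $r_j$ or of $r_k$. So by Fact~\ref{fact:Template}(6), we have $d_k=\varepsilon d_j$ on $\{j,i\}$ and $e_k=-\varepsilon e_j$ on $\{j,\ell\}$. Since $k\notin\{j,i\}$, all bulk edges of $M'$ in $Q(j,k)$ are ordinary. In our coordinates they are given by $\varepsilon cx-\varepsilon cy=c'$, that is, by $x=y+t$. The ports of $M'$ have coordinate $t$ in $A_j$ and $A_i$, and coordinate $-t$ in $B_j$ and $B_\ell$.

Add a vertex with coordinate $0$ to each of the four sheets. Let $C$ be the graph with edges
\[
a_j(x)\,b_j(2-x),\qquad a_i(x)\,b_\ell(1-x),\qquad a_i(y+t)\,b_j(y),\qquad a_j(y+t)\,b_\ell(y)\qquad(x,y\in\F_p).
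\]
Walking along $C$, we find
\[
a_j(x),\quad b_j(2-x),\quad a_i(2-x+t),\quad b_\ell(x-1-t),\quad a_j(x-1).
\]
Crucially, $t$ cancels. Hence $C$ is a single cycle of length $4p$. We label its vertices consecutively by $\Z_{4p}$ as follows:
\[
a_j(x)\mapsto-4x,\qquad b_j(y)\mapsto4y-7,\qquad a_i(x)\mapsto4x-4t-6,\qquad b_\ell(y)\mapsto-4y-4t-1.
\]

Let $m:=-4t$. The union of the bulks on $Q(j,k)$ is obtained from $C$ by
\begin{itemize}
\item deleting the four added vertices, whose labels are $-7$, $0$, $m-6$ and $m-1$;
\item deleting the edge $a_j(1)b_j(1)$, which joins $-4$ and $-3$;
\item adding the edge $a_j(2)b_j(2)$, which joins $-8$ and $1$.
\end{itemize}
The ports have the following labels.
\[
\begin{array}{cccccccc}
\al'_i&\al_j&\be_j&\be'_\ell&\be'_j&\be_\ell&\al_i&\al'_j\\ \hline
-6&-4&-3&-1&m-7&m-5&m-2&m
\end{array}
\]

First suppose that $t\ne\pm1$. As $t\ne0$, we may represent $m$ by an integer with $8\le m\le4p-8$. Then the components are the four paths
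\[
(-6,-5,-4),\qquad(-3,-2,-1),\qquad(m-5,\ldots,m-2),\qquad(m,\ldots,4p-8,\,1,\ldots,m-7).
\]
This is linkage (1).

Next suppose that $t=1$, so $m=-4$. The deleted vertices are $-10,-7,-5,0$, and the components are
\[
(-4),\qquad(-6),\qquad(-3,-2,-1),\qquad(-9,-8,\,1,\ldots,4p-11).
\]
This is linkage (2).

Finally suppose that $t=-1$, so $m=4$. The deleted vertices are $-7,-2,0,3$, and the components are
\[
(-3),\qquad(-1),\qquad(-6,-5,-4),\qquad(4,\ldots,4p-8,\,1,2).
\]
This is linkage (3).
\end{proof}

\section{Proofs of the Main Results}\label{s:Main}

\subsection{Proof of the Main Theorem}

We can now restore the port edges.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
By Lemma~\ref{lem:Factorization}, the matchings $M(j,c)$ form a $1$-factorization of $K_{n,n}-M_\infty$. Let $M=M(j,c)$ and $M'=M(k,c')$ be two of them. We show that $M\cup M'$ is a Hamilton cycle.

First suppose that $j=k$. By Lemma~\ref{lem:One}, the two bulks partition the vertices of the sheets into the eight paths $[\al_i\,\be_{r_j(i)}]$ and $[\al'_i\,\be'_{r_j(i)}]$ with $i\in\Z_4$. Since $r_j^{-1}q_j$ is a $5$-cycle, the port edges of $M$ join the four unprimed paths into one path from $u$ to $v$. The port edges of $M'$ do the same for the four primed paths. Together these form a Hamilton cycle.

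So we may assume that $j\ne k$. Let $t=t(M,M')$. We apply Lemma~\ref{lem:Two} to $(M,M')$ and to $(M',M)$, and obtain eight paths that partition the vertices of the sheets. By \eqref{eq:Slope}, the linkages on $Q(j,k)$ and $Q(k,j)$ are of types (1) and (1) if $t\ne\pm1$, of types (2) and (3) if $t=1$, and of types (3) and (2) if $t=-1$.

Whether the ten port edges join these paths into one cycle depends only on the names of their ends. Consider the renaming $\al_h\mapsto\be_{h+1}$ and $\be_h\mapsto\al_{h+1}$ for $h\in S$, and likewise for primed names. By Fact~\ref{fact:Template}(1), it carries the port edges and quadrangles for $(j,k)$ to those for $(j+1,k+1)$. It preserves linkages of type (1), and it exchanges types (2) and (3). Since we may also interchange $M$ and $M'$, it suffices to treat $(j,k)=(0,1)$ and $(j,k)=(0,2)$.

In each line below, the brackets are the eight paths given by Lemma~\ref{lem:Two}, and consecutive terms are joined by port edges. The port edges of $M$ are $\al_0\be_2$, $\al_1v$, $\al_2\be_1$, $\al_3\be_0$ and $u\be_3$.

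Let $k=1$. Then $(i,\ell)=(2,3)$ for $Q(0,1)$ and $(i,\ell)=(3,2)$ for $Q(1,0)$. The port edges of $M'$ are $\al'_0v$, $\al'_1\be'_0$, $\al'_2\be'_3$, $\al'_3\be'_1$ and $u\be'_2$. The union is the following cycle.
\begin{align*}
t\ne\pm1:&\quad v\,[\al_1\be_1]\,[\al_2\be_3]\,u\,[\be'_2\al'_3]\,[\be'_1\be_2]\,[\al_0\al'_2]\,[\be'_3\be_0]\,[\al_3\al'_1]\,[\be'_0\al'_0]\,v,\\
t=1:&\quad v\,[\al_1\al'_3]\,[\be'_1\be_1]\,[\al_2\al'_2]\,[\be'_3\be_0]\,[\al_3\al'_1]\,[\be'_0\be_3]\,u\,[\be'_2\be_2]\,[\al_0\al'_0]\,v,\\
t=-1:&\quad v\,[\al_1\al'_1]\,[\be'_0\be_0]\,[\al_3\al'_3]\,[\be'_1\be_2]\,[\al_0\al'_2]\,[\be'_3\be_3]\,u\,[\be'_2\be_1]\,[\al_2\al'_0]\,v.
\end{align*}

Let $k=2$. Then $(i,\ell)=(3,1)$ for $Q(0,2)$ and $(i,\ell)=(1,3)$ for $Q(2,0)$. The port edges of $M'$ are $\al'_0\be'_3$, $\al'_1\be'_2$, $\al'_2\be'_0$, $\al'_3v$ and $u\be'_1$. The union is the following cycle.
\begin{align*}
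t\ne\pm1:&\quad v\,[\al_1\al'_2]\,[\be'_0\al'_0]\,[\be'_3\al'_1]\,[\be'_2\be_3]\,u\,[\be'_1\be_0]\,[\al_3\be_1]\,[\al_2\be_2]\,[\al_0\al'_3]\,v,\\
t=1:&\quad v\,[\al_1\al'_2]\,[\be'_0\be_1]\,[\al_2\al'_1]\,[\be'_2\be_2]\,[\al_0\al'_0]\,[\be'_3\be_3]\,u\,[\be'_1\be_0]\,[\al_3\al'_3]\,v,\\
t=-1:&\quad v\,[\al_1\al'_1]\,[\be'_2\be_3]\,u\,[\be'_1\be_1]\,[\al_2\al'_2]\,[\be'_0\be_0]\,[\al_3\al'_0]\,[\be'_3\be_2]\,[\al_0\al'_3]\,v.
\end{align*}

Each of these six cycles contains $u$, $v$ and all eight paths. Hence $M\cup M'$ is a Hamilton cycle, as desired.
\end{proof}

\subsection{The Last Matching and Acyclic Colorings}

We next describe how the remaining matching meets the others.

\begin{proposition}\label{prop:Last}
Let $j\in\Z_4$ and $c\in\F_p^*$. Then $M(j,c)\cup M_\infty$ consists of one cycle of length $2p+6$ containing $uv$, one cycle of length $6$, and $(p-3)/2$ cycles of length $12$. Each cycle not containing $uv$ uses an edge of $M_\infty$ between $A_i$ and $B_i$ for every $i\in\Z_4\setminus\{j\}$.
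\end{proposition}
\begin{proof}
We use the coordinates of class $j$ and omit the superscript. For $i\ne j$, equation \eqref{eq:Line} shows that $M_\infty$ joins $a_i(x)$ to $b_i(x)$. Hence for $x\notin\{0,c\}$, following $M(j,c)$ and then $M_\infty$ leads from $a_i(x)$ to $a_{r_j(i)}(c-x)$. As $r_j$ is a $3$-cycle on $\Z_4\setminus\{j\}$, the value $x=c/2$ gives a cycle of length $6$. Each of the other $(p-3)/2$ pairs $\{x,c-x\}$ gives a cycle of length $12$. All of these cycles visit the three pairs of sheets as claimed.

On $A_j\cup B_j$, the same two steps lead from $a_j(x)$ to $a_j(x-2c)$ for $x\notin\{0,c,2c\}$, and from $a_j(2c)$ to $a_j(-2c)$. So the walk beginning $b_j(c),a_j(-c)$ covers $A_j\cup B_j$ and ends at $a_j(c)$. It is a path $[\be_j\,\al_j]$. For every $i\in S\setminus\{j\}$, the edge $\be_i\al_i$ lies in $M_\infty$. Since $q_j$ is a $5$-cycle, the port edges join these five paths into one cycle, whose length is $2(p-1)+8$.
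\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Acyclic}]
Deleting $u$ and $v$ leaves $K_{N,N}$. Give each of the $N$ matchings $M(j,c)$ its own color. Color the edges of $M_\infty$ between $A_i$ and $B_i$ red for $i\in\{0,1\}$ and blue for $i\in\{2,3\}$. By Lemma~\ref{lem:Factorization}, this is a proper coloring with $N+2$ colors.

Any two of the matchings $M(j,c)$ form a Hamilton cycle of $K_{n,n}$, so their union has no cycle avoiding $u$. The red and blue edges together form a matching. Finally, by Proposition~\ref{prop:Last}, a cycle of $M(j,c)\cup M_\infty$ that avoids $u$ uses edges of $M_\infty$ in three pairs of sheets. It therefore contains both a red edge and a blue edge. Hence every cycle receives at least three colors.
\end{proof}

\section{Concluding Remarks and Further Directions}\label{s:Conclusion}

We have constructed, for $n=4p-3$, a Latin square of order $n$ in which any two of the first $n-1$ rows differ by a single cycle. The main open problem is to gain the last row and so prove Conjecture~\ref{conj:P1F} for these orders. Proposition~\ref{prop:Last} locates the obstacle in our construction: three reflections $x\mapsto c-x$ compose to a reflection, whereas a long cycle calls for a map of large order. As $n-1$ rows of a Latin square determine the last, any repair must also alter the other rows.

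A second problem is to find an analogue of Theorem~\ref{thm:Main} for complete graphs, that is, a new infinite family of even $n$ for which $K_n$ has a perfect family of size $n-2$.

\end{document}
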